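\documentclass[a4paper,UKenglish]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}

\title{An Algorithm for Maxima with the Optimal Leading Constant in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Locate}{\textnormal{\textsc{Locate}}}
\newcommand{\Net}{\textnormal{\textsc{Net}}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Kung, Luccio and Preparata (1975) studied the number of comparisons needed to find the maxima of $n$ points in $\R^d$. For fixed $d$ this number is $\Theta(n\lg n)$. Chan and Lee (2015) obtained the optimal leading constant, which is $1$, for output-sensitive algorithms in the plane and for randomized algorithms in three dimensions. Their work leaves open the deterministic case in three dimensions and every dimension $d\geq 4$.

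We show that the constant is $\lfloor d/2\rfloor$ for every fixed $d\geq 2$. More precisely:
\begin{itemize}
\item a deterministic algorithm finds the maxima with $(\lfloor d/2\rfloor+o(1))\,n\lg h$ comparisons as the number $h$ of maxima grows, and no deterministic algorithm has a smaller constant;
\item a polynomial-time randomized algorithm makes $\lfloor d/2\rfloor\, n\lg n+O(n\sqrt{\lg n})$ expected comparisons, and no zero-error randomized algorithm has a smaller constant.
\end{itemize}
The upper bounds rest on the fact that locating one point in several staircases reveals little more information than locating it in a single one, even if the staircases are chosen adaptively.
\end{abstract}

\section{Introduction}

For sorting, merging and selection, the number of comparisons has long been studied with attention to constant factors. Much less is known for geometric problems. Any problem which depends only on the order of $n$ points along $d$ axes can be solved with $dn\lg n$ comparisons by sorting every coordinate. The order of growth is then often easy to settle, and what remains is to find out how much of this sorting is necessary. In this paper we answer that question for the maxima problem.

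\medskip\noindent
\textbf{The studied problem}\quad
A point is a \emph{maximum} of a set $S\subset\R^d$ if no point of $S$ exceeds it in every coordinate. Let $C_d(n,h)$ be the number of comparisons that a deterministic algorithm needs, in the worst case, to find the maxima of $n$ points when there are at most $h$ of them. We prove that for every fixed $d\geq 2$ and all $4\leq h\leq n$,
\[
-O(n\lg\lg h)\;\leq\; C_d(n,h)-\lfloor d/2\rfloor\, n\lg h\;\leq\; O\bigl(n(\lg h)^{1-\frac{1}{2d+4}}\bigr).
\]
The algorithm does not need to know $h$. In particular, three-dimensional maxima can be found deterministically with $n\lg n+o(n\lg n)$ comparisons, while dimensions four and five both take $2n\lg n+o(n\lg n)$. For $h=n$ randomization does not change the constant. The deterministic bound concerns comparisons only, and the algorithm may spend exponential time choosing them. With randomization we also get polynomial running time.

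\medskip\noindent
\textbf{Related works}\quad
Kung, Luccio and Preparata~\cite{KLP} proved a lower bound of $\lg n!$ comparisons for all $d\geq 2$, and gave algorithms running in $O(n\log n)$ time for $d\leq 3$. Kirkpatrick and Seidel~\cite{KS} reduced this time to $O(n\log h)$, and Afshani, Barbay and Chan~\cite{ABC} gave algorithms which are instance-optimal up to a constant factor. Groz et al.~\cite{Groz} studied the dependence on $d$ and $h$ for noisy comparisons, also up to constant factors.

The closest work is that of Chan and Lee~\cite{ChanLee} (see also Lee's thesis~\cite{Lee}). They find planar maxima deterministically with $n\lg h+O(n\sqrt{\lg h})$ comparisons. In three dimensions they give randomized algorithms making $n\lg n+O(n\sqrt{\lg n})$ and $n\lg h+O(n\lg^{2/3}h)$ expected comparisons. In these cases their lower-order terms are at least as good as ours. To our knowledge the deterministic constant was unknown for $d=3$, and for $d\geq 4$ the constant was unknown with or without randomization.

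We use several known ideas. Paying for a sequence of searches by counting its possible outcomes goes back to Fredman~\cite{Fredman}. Chan and Zheng~\cite{ChanZheng} developed this method for geometric decision trees, and Miltersen~\cite{Miltersen} recently combined such counting with an encoding argument for the set maxima problem. The exponent $\lfloor d/2\rfloor$ is familiar from the combinatorial complexity of unions of orthants and congruent cubes~\cite{BSTY}. A bound on the number of faces does not give a search tree of the same size, however, and the partitions used for Klee's measure problem~\cite{OY,ChanKlee} have exponent $d/2$. To round this exponent down we use a colouring of antichains due to Engel, Mitsis, Pelekis and Reiher~\cite{EMPR}.

\medskip\noindent
\textbf{Paper organization}\quad
Section~\ref{sec:model} fixes the model and shows how to turn a procedure with few possible transcripts into an algorithm making few comparisons. Section~\ref{sec:lower} contains the lower bounds. The difficulty there is that when $h$ is small most points are dominated, so the adversary has to hide the reason for this as long as possible. Section~\ref{sec:upper} gives the deterministic algorithm. Its main ingredient is an encoding which describes many point locations of the same point by naming only $\lfloor d/2\rfloor$ boxes. This lets us locate points repeatedly at little extra cost, and we use that freedom to replace random sampling. Section~\ref{sec:random} gives the polynomial-time randomized algorithm.

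\section{Searches, transcripts and model of computation}\label{sec:model}

Throughout, $d\geq 2$ is fixed, $m=\lfloor d/2\rfloor$ and $[d]=\{1,\ldots,d\}$. Logarithms are in base $2$, and hidden constants may depend on $d$. The input is a sequence $S$ of $n$ points of $\R^d$ whose $i$-th coordinates are distinct for every $i$. We say that $p$ \emph{dominates} $q$ if $p_i>q_i$ for all $i$. An algorithm accesses the input only through \emph{comparisons} ``is $p_i<q_i$?'', and all other computation is free.

\begin{definition}
$C_d(n,h)$ is the minimum, over all deterministic algorithms which report the maxima of every $n$-point input, of the largest number of comparisons made on an input with at most $h$ maxima.
\end{definition}

It is convenient to describe algorithms with a stronger operation.

\begin{definition}
A \emph{search} takes a point $q$, a coordinate $i$ and a list of input points whose order in coordinate $i$ follows from earlier answers. It returns the position of $q_i$ in the list. A \emph{search procedure} is a deterministic procedure which accesses the input only through searches. Its \emph{transcript} on an input is the sequence of answers it receives.
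\end{definition}

A comparison is a search in a list of length one. The next lemma is a weighted form of Fredman's argument~\cite{Fredman}.

\begin{lemma}\label{lem:simulate}
Give each possible transcript $\tau$ of a search procedure a weight $w(\tau)>0$, with total weight at most $1$. Then a comparison algorithm can determine the transcript $\tau$ of its input with at most $\lg(1/w(\tau))+2s(\tau)$ comparisons, where $s(\tau)$ is the number of searches in $\tau$.
\end{lemma}
\begin{proof}
Let the weight of a prefix be the total weight of the transcripts extending it. Suppose that the current prefix has weight $W$, and that the possible answers to the next search lead, from left to right, to prefixes of weights $W_1,\ldots,W_k$. By a theorem of Gilbert and Moore~\cite{GM}, there is an ordered binary tree with $k$ leaves whose $x$-th leaf has depth at most $\lg(W/W_x)+2$. Each internal node separates smaller positions from larger ones, so it is implemented by one comparison with an element of the list. The costs telescope over the searches.
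\end{proof}

\section{Lower bounds for comparison-based algorithms}\label{sec:lower}

\paragraph*{The hard instances}
Let $U$ be a positive integer with $mU<n$. Our instances consist of $mU$ \emph{guards} and $n'=n-mU$ \emph{queries}. A query $q$ has $m$ \emph{items} $(q,j)$, for $1\leq j\leq m$. Each item has a \emph{value} in $(0,2U)$, and the values are distinct non-integers. If $(q,j)$ has value $t$, then $q_{2j-1}=t$ and $q_{2j}=-t$. When $d$ is odd, the last coordinates of the queries are distinct numbers in $(0,1)$, fixed in advance.

For every $j$ and every odd integer $c$ in $(0,2U)$ there is a guard whose coordinates $2j-1$ and $2j$ are $c+1$ and $-c$. All other coordinates of guards are distinct numbers larger than $2U$, fixed in advance. An item is \emph{hit} if the integer part of its value is odd.

No query dominates another, because of the first two coordinates. The guard defined by $j$ and $c$ dominates $q$ exactly when the value of $(q,j)$ lies in $(c,c+1)$. This gives the following.

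\begin{observation}\label{obs:hard}
A query is a maximum if and only if none of its items is hit. Every comparison whose answer is not fixed in advance compares an item with an integer, or compares two items with the same index $j$.
\end{observation}

\paragraph*{Lower bounds}
We start with the bound in terms of $n$, which is a counting argument.

\begin{theorem}\label{thm:lower-random}
Every randomized algorithm which always reports the maxima correctly makes at least $mn\lg n-O(n\lg\lg n)$ expected comparisons on some input.
\end{theorem}
\begin{proof}
Take $U=\lfloor n/(m\lg n)\rfloor$. Give each item its own fixed fractional part and an arbitrary even integer part. This defines $U^{mn'}$ inputs, in all of which every query is a maximum.

Consider a correct deterministic algorithm. The vectors of values which lead to a given leaf of its decision tree are described by strict linear inequalities, and these define an open convex set. If this set contained two of our inputs, then on the segment between them some item would cross an interval with odd integer part. After a small perturbation we would get a valid input which reaches the same leaf and has a dominated query, a contradiction. So our inputs reach distinct leaves, and their average depth is at least $mn'\lg U=mn\lg n-O(n\lg\lg n)$. Averaging over the random choices of a randomized algorithm finishes the proof.
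\end{proof}

These inputs have almost $n$ maxima. To get few maxima, our adversary makes exactly one item of each query hit, namely the last one that it has to reveal.

\begin{theorem}\label{thm:lower}
For $4\leq h\leq n$ we have $C_d(n,h)\geq mn\lg h-O(n\lg\lg h)$.
\end{theorem}
\begin{proof}
We may assume that $h$ exceeds a large constant. Let $L=\lceil\lg h\rceil$, $k=\lfloor h/(2mL^2)\rfloor$ and $U=2Lk$. There are at most $h/L$ guards, so $n'\geq n(1-1/L)$. The \emph{block} of a number $x$ is $\lfloor x/(4L)\rfloor$. Items can lie in $k$ blocks. Each block consists of $2L$ consecutive \emph{pairs} of unit intervals, and in each pair one interval has even integer part and the other odd.

The adversary keeps a nonempty set $\Gamma$ of assignments of blocks to items, initially all $k^{mn'}$ of them. An item is either \emph{fixed}, in which case it has a value, or \emph{open}. We regard integers as fixed elements. The open items are partitioned into \emph{classes}, initially singletons. A class has fewer than $L$ items, all with the same index $j$, and carries a linear order. Every assignment in $\Gamma$ puts each fixed item in the block of its value, and puts all items of a class in a common block.

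To \emph{fix} a class in a block, the adversary puts its $x$-th item in the $x$-th pair of that block, at a value not used before. It chooses the odd interval of the pair if all other items of the same query are already fixed, and the even interval otherwise.

A comparison between two fixed elements is answered from their values. A comparison inside a class is answered from the order of the class. For any other comparison, say between $e$ and $f$, the adversary divides $\Gamma$ into three parts, according to whether the block of $e$ is smaller than, equal to or larger than the block of $f$.
\begin{enumerate}
\item If the middle part has size less than $|\Gamma|/L$, it replaces $\Gamma$ by the larger of the other two parts and answers accordingly.
\item Otherwise it replaces $\Gamma$ by the middle part. We call this a \emph{tie}. If one of $e,f$ is fixed, the class of the other is fixed in the same block. If both are open, their classes are merged by concatenating the orders. If the merged class has at least $L$ items (it has fewer than $2L$), then $\Gamma$ is restricted to the most frequent block of this class and the class is fixed there. In all cases the comparison can now be answered by one of the two rules above.
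\end{enumerate}
At any time, take an assignment in $\Gamma$ and place the items of each class in successive pairs of the assigned block, with arbitrary parities. The resulting input agrees with all answers given.

We claim that all items are fixed when a correct algorithm halts. If a query $q$ still has an open item, then none of its fixed items is hit. We can then complete the input so that $q$ is a maximum, and also so that it is not, which is impossible. Hence at the end $|\Gamma|=1$ and every query has a hit item. By Observation~\ref{obs:hard} the input has at most $mU\leq h$ maxima.

Let $T$ be the number of comparisons. Case~1 divides $|\Gamma|$ by at most $2/(1-1/L)$. A tie divides it by at most $L$, and there are at most $mn'$ ties because each one reduces the number of classes. Choosing a most frequent block divides $|\Gamma|$ by at most $k$, and this happens at most $mn'/L$ times. Therefore
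\[
mn'\lg k\;\leq\; T\,(1+O(1/L))+mn'\lg L+\frac{mn'}{L}\lg k .
\]
Since $\lg k=\lg h-O(\lg\lg h)$, the theorem follows.
\end{proof}

\section{A deterministic algorithm with the optimal leading constant}\label{sec:upper}

In this section we describe a search procedure which finds the maxima. It makes few searches, but they are in long lists, and implementing each by ordinary binary search would be far too expensive. We show that the procedure has few transcripts and then apply Lemma~\ref{lem:simulate}.

\subsection{The main algorithm}

The procedure keeps a growing set of input points called \emph{pivots}. They are kept sorted in every coordinate by binary insertion.

\begin{definition}
A \emph{mark} in coordinate $i$ is the $i$-th coordinate of a pivot, or $\pm\infty$. A \emph{corner} is a vector of marks. A \emph{box} is a product of \emph{sides} $[\alpha_i,\beta_i)$, where $\alpha_i<\beta_i$ are marks. Its \emph{lower} and \emph{upper} corners are $\alpha$ and $\beta$. For a corner $v$ and $I\subseteq[d]$, let
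\[
O_I(v)=\{x\in\R^d : x_i<v_i\text{ for all } i\in I\}.
\]
A partition of $\R^d$ into boxes is \emph{$\sigma$-thin} if every axis-parallel line meets at most $\sigma$ of its boxes. A \emph{probe} of a point $q$ finds the box containing $q$ in such a partition.
\end{definition}

Relations between corners and boxes can be decided without further comparisons. We now state three subroutines, whose proofs come later. The first one locates a point relative to a staircase.

\begin{proposition}\label{prop:locate}
Let $V$ be a set of $N\geq 1$ corners, let $\emptyset\neq I\subseteq[d]$, and put $\lambda=\lceil\sqrt{\lg(N+1)}\rceil$. There is a partition of $\R^d$ into boxes, called \emph{cells}, whose sides outside $I$ are the whole line, such that every cell is either \emph{covered} (contained in $O_I(v)$ for some $v\in V$) or \emph{free} (disjoint from all these sets).

A procedure $\Locate(q,V,I)$ finds the cell of $q$ with at most $2^d$ probes. Each probe is in a $2^{O(\lambda)}$-thin partition and consists of $O(\lambda)$ searches, whose answers are determined by the box found. The boxes found by probes belong to a set $\D(V)$ of $N2^{O(\lambda)}$ boxes which depends only on $V$.
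\end{proposition}

For $V=\emptyset$ there is a single free cell and no probe. Note that if a free cell has lower corner $z$, then every $v\in V$ has $v_i\leq z_i$ for some $i\in I$.

The algorithm works in stages $j=j_0,j_0+1,\ldots$, where $j_0$ is a sufficiently large constant. The parameters of stage $j$ are
\[
a=2d+3,\qquad b=2^{j^a},\qquad r=b^j,\qquad h_j=r/b^{d+1},\qquad K=n/h_j .
\]
The last stage $j^*$ is the largest $j$ for which $rb^{3d+2}\leq n$. If stage $j_0$ already violates this inequality, then $n$ is bounded and we simply sort.

\begin{definition}
A corner $z$ is \emph{$R$-free} if no point of $R$ dominates it. Suppose that each point $p$ has a corner $u(p)$ which dominates $p$. Then $p$ is a \emph{candidate} of $z$ if $u(p)$ dominates $z$.
\end{definition}

If $z\leq q$ in every coordinate, then every point dominating $q$ is a candidate of $z$. The second subroutine plays the role of an $\varepsilon$-net for orthants~\cite{HW}. It also tells us which points can lie in an orthant that the net misses.

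\begin{proposition}\label{prop:net}
In stage $j$, we can compute a set $R$ of $O(j^drb^{2d})$ pivots and a corner $u(p)$ dominating each point $p$, such that every $R$-free corner has at most $K$ candidates. Apart from sorting the pivots, this takes $O(j^dn)$ comparisons and $O(j^dn)$ calls to $\Locate$. The distinct sets $V$ used in these calls are subsets of $R$, and their sizes sum to $O(j^drb^{3d})$.
\end{proposition}

The third subroutine is used in the last stage only.

\begin{proposition}\label{prop:sparse}
Suppose that there are at most $b^{O(j)}$ pivots, and that each point $q$ of a set $Q\subseteq S$ has a corner $z(q)$ with at most $b^{O(1)}$ candidates. Then $O(j^dn)$ searches suffice to compare every $q\in Q$, in every coordinate, with all candidates of $z(q)$. Given the preceding transcript, these searches have at most $b^{O(n)}$ possible sequences of answers.
\end{proposition}

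In the earlier stages we discover the maxima one at a time, in the manner of Clarkson~\cite{Clarkson}, and store them in a list $H$. Following Bentley and Saxe~\cite{BS}, we write $|H|=\sum_t s_tb^t$ in base $b$ and cut $H$ into consecutive \emph{segments} of lengths $s_tb^t$, longest first.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\KwInput{A set $S$ of $n$ points in $\R^d$}
\For{$j=j_0,\ldots,j^*$}{
Compute $R$ and $u$ by Proposition~\ref{prop:net}.\;
Run $\Locate(q,R,[d])$ for every $q\in S$. Let $Q$ be the set of points whose cell is free, and let $z(q)$ be the lower corner of the cell of $q$.\;
\If{$j=j^*$}{Apply Proposition~\ref{prop:sparse} and \Return the points of $Q$ which are dominated by no candidate.\;}
Let $H$ be the empty list.\;
\For{each $q\in Q$ which is not in $H$ when its turn comes}{
Run $\Locate(q,V,[d])$ for every segment $V$ of $H$.\;
\If{all the cells found are free}{
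Among $q$ and the candidates of $z(q)$ which dominate $q$, find the point with the largest first coordinate. Make it a pivot and append it to $H$.\label{line:scan}\;
If $|H|>h_j$, abandon this stage and go to the next one.\;
}
}
\Return $H$.\;
}
\caption{Reporting the maxima}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns the maxima of $S$. It abandons stage $j$ only if there are more than $h_j$ maxima. Line~\ref{line:scan} makes $O(n)$ comparisons per stage, apart from sorting the pivots.
\end{lemma}
\begin{proof}
Points outside $Q$ are dominated by a point of $R$. For $q\in Q$ the corner $z(q)$ is $R$-free, so it has at most $K$ candidates, and these include all points dominating $q$. This proves correctness in stage $j^*$.

Consider the point $p$ found in line~\ref{line:scan}. A point dominating $p$ would dominate $q$ and have a larger first coordinate than $p$, so $p$ is a maximum. It is not yet in $H$, because $q$ is neither in $H$ nor dominated by a point of $H$. Thus $H$ consists of distinct maxima. Conversely, a maximum lies in $Q$ and all its cells are free, so it is in $H$ after its turn. Finally, line~\ref{line:scan} is executed at most $h_j+1$ times, at a cost of $O(K)$ each.
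\end{proof}

\subsection{Thin partitions and staircases}

We now prove Proposition~\ref{prop:locate}. In each coordinate, the corners of $V$ cut the line into at most $N+1$ half-open \emph{elementary} intervals. Put $\kappa=2^\lambda$. Since $\kappa^\lambda\geq N+1$, we can number these intervals from left to right with $\lambda$ digits in base $\kappa$. A \emph{canonical interval of level $t$} is the union of the elementary intervals whose numbers begin with a given string of $t$ digits.

Let $\emptyset\neq J\subseteq[d]$ and $A\subseteq V$. A \emph{canonical box} has canonical sides in the coordinates of $J$ and is unrestricted in the others. Its \emph{shape} is the vector of the levels of these sides. The canonical boxes of one shape form a grid, and a \emph{row in direction $i$} is a maximal set of them which agree in all sides except the $i$-th. A box is \emph{occupied} if some $v\in A$ satisfies $\alpha_i<v_i<\beta_i$ for all $i\in J$. We call $A$ a \emph{$J$-antichain} if no corner of $A$ exceeds another in all coordinates of $J$.

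The following colouring is due to Engel et al.~\cite[Section~2]{EMPR}. We include its short proof.

\begin{lemma}\label{lem:colour}
If $A$ is a $J$-antichain, the occupied canonical boxes of a given shape can be coloured with the elements of $J$ so that every row in direction $i$ contains at most one box of colour $i$.
\end{lemma}
\begin{proof}
Let $J=\{i_1,\ldots,i_k\}$. In round $t$, give colour $i_t$ to the lowest uncoloured occupied box of each row in direction $i_t$. Suppose that an occupied box $C_k$ is left uncoloured. Below it in its row in direction $i_k$ there is a box $C_{k-1}$ which was coloured in round $k$. This box was still uncoloured after round $k-1$, so below it in direction $i_{k-1}$ there is a box $C_{k-2}$ coloured in round $k-1$. Continuing, we reach an occupied box $C_0$ which lies below $C_k$ in every coordinate of $J$. This contradicts the assumption on $A$.
\end{proof}

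\begin{lemma}\label{lem:thin}
If $A$ is a $J$-antichain, there is a $(1+\kappa\lambda^d)$-thin partition of $\R^d$ into unoccupied canonical boxes, which can be probed with at most $d\lambda$ searches.
\end{lemma}
\begin{proof}
We build a tree of canonical boxes whose root is $\R^d$. An unoccupied box is a leaf. An occupied box of colour $i$ is split into at most $\kappa$ children by increasing the level of its $i$-th side by one. This is possible because no coordinate of a corner of $V$ lies in the interior of an elementary interval, so all levels of an occupied box are less than $\lambda$. The tree has depth at most $d\lambda$, and one search takes us from a node to the correct child.

Consider a line in direction $i$. The nodes which it meets form a subtree, and this subtree can branch only at nodes of colour $i$. The nodes of one shape which the line meets lie in a single row in direction $i$, so at most one of them has colour $i$. There are at most $\lambda^d$ shapes of occupied boxes. Hence the line meets at most $1+\kappa\lambda^d$ leaves.
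\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:locate}]
We keep a box $B$ containing $q$, initially $\R^d$, and a set of \emph{live} corners, initially $V$. The invariant is that the sets $O_I(v)$ of the live corners cover the same part of $B$ as those of all corners of $V$. A corner $v$ with $O_I(v)\cap B=\emptyset$ is always removed at once. The \emph{type} of a live corner $v$ is the set of all $i\in I$ such that $v_i$ is in the interior of the $i$-th side of $B$. In the other coordinates of $I$, the box $B$ lies entirely below $v$. Types can only shrink as $B$ shrinks.

We go through the nonempty sets $J\subseteq I$ in order of nonincreasing size. Among the live corners of type $J$, we remove each one which is exceeded by another in all coordinates of $J$. This preserves the invariant and leaves a $J$-antichain $A$. If $A$ is nonempty, we probe $q$ in the partition of Lemma~\ref{lem:thin} and intersect $B$ with the box found. That box is unoccupied, so every corner of $A$ is either removed or gets a smaller type. No corner acquires type $J$ later, because all larger types have already been eliminated.

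At the end, either no corner is live and $B$ is free, or some live corner has empty type and $B$ is covered. The possible final boxes partition $\R^d$, and they are the cells.

Every box found by a probe is a child of an occupied box. It is therefore determined by $J$, the shape of its parent, a corner of $V$ occupying the parent, a direction and a digit. We let $\D(V)$ consist of all boxes which can be described in this way. There are at most $2^d\lambda^dNd\kappa=N2^{O(\lambda)}$ of them.
\end{proof}

\subsection{Encoding repeated probes}

The next lemma is the source of the constant $m$. The partitions in it may be chosen adaptively, and need not be related to each other.

\begin{lemma}\label{lem:encode}
Suppose that a point is probed in $\sigma$-thin partitions $\Pi_1,\ldots,\Pi_s$, and that the boxes found, $C_1,\ldots,C_s$, belong to a set $\D$ of at most $D$ boxes. There is a self-delimiting message of
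\[
m\lg D+O\bigl((s+1)\lg(2\sigma)\bigr)
\]
bits with the following property. A decoder who knows the message, the set $\D$ and the final order of all marks can determine each $C_t$ from $\Pi_t$ and $C_1,\ldots,C_{t-1}$.
\end{lemma}
\begin{proof}
Call an interval between two consecutive marks of the final order a \emph{gap}. All sides of boxes are unions of gaps. Let $B_0=\R^d$ and $B_t=B_{t-1}\cap C_t$. These boxes are nonempty, as they contain the point. Let $J_t$ be the set of coordinates in which the sides of $B_t$ and $B_{t-1}$ differ. We use two facts.
\begin{enumerate}
\item[(i)] If $i\notin J_t$, then the $i$-th side of $B_{t-1}$ is contained in that of $C_t$.
\item[(ii)] If $i\in J_t$, then the first or the last gap of the $i$-th side of $C_t$ lies in the $i$-th side of $B_t$. This gap then lies in the $i$-th side of each of $C_1,\ldots,C_t$.
\end{enumerate}

Start with $F=\emptyset$ and scan $t=s,s-1,\ldots,1$. If $|J_t\setminus F|\geq 2$, call probe $t$ \emph{named} and add the elements of $J_t$ to $F$. Each named probe adds at least two coordinates to $F$, so at most $m$ probes are named.

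The message gives $s$ in unary, all the sets $J_t$, and the positions of the named probes. For a named probe it gives the index of $C_t$ in $\D$, and for each $i\in J_t$ one bit which selects a gap as in~(ii).

Now let $t$ be a probe which is not named. For $i\notin J_t$, the decoder knows a gap in the $i$-th side of $C_t$ by~(i). All but at most one of the coordinates $i\in J_t$ belong to $J_{t'}$ for some named $t'>t$. For these the decoder knows a gap in the $i$-th side of $C_t$ by~(ii), applied to $t'$. So it knows such a gap in at least $d-1$ coordinates, which specifies an axis-parallel line meeting $C_t$. This line meets at most $\sigma$ boxes of $\Pi_t$, and $\lceil\lg\sigma\rceil$ more bits in the message tell which of them is $C_t$.
\end{proof}

\subsection{Construction of the net}

We now prove Proposition~\ref{prop:net}. We cannot afford to compute quantiles in a coordinate of our choice, since the comparisons spent in this way are not covered by Lemma~\ref{lem:encode}. Instead we obtain a coarse partition along \emph{some} coordinate as a by-product of locating points in staircases.

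During the construction each point $p$ carries a box $B(p)$ containing it. Initially $B(p)=\R^d$. We intersect it with every cell found for $p$, and with every halfspace learned by comparing $p$ with a pivot. Put $g=2b$ and $\gamma=1/(4d^2)$.

\begin{lemma}\label{lem:split}
Let $X\subseteq S$ have size $M>64dg^{2d}$, and let $\emptyset\neq I\subseteq[d]$. A procedure $\Split(X,I)$ computes a set $V\subseteq X$ of at most $32g^{2d}$ pivots, a coordinate $i\in I$ and a partition of $X$ into possibly empty sets $X_0,X_1,\ldots,X_g,X'$ such that:
\begin{enumerate}
\item[(a)] for every $p\in X_0$ there is $v\in V$ with $B(p)\subseteq O_I(v)$;
\item[(b)] the \emph{groups} $X_1,\ldots,X_g$ have at most $M/b$ points each, and the nonempty groups $X_c$ have pairwise disjoint intervals $[\alpha_c,\beta_c)$ containing the $i$-th side of $B(p)$ for every $p\in X_c$;
\item[(c)] $|X'|\leq(1-\gamma)M$.
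\end{enumerate}
Apart from sorting the pivots, it uses $O(M)$ comparisons and $M$ calls to $\Locate$. These calls involve at most $8g^d$ distinct subsets of $V$.
\end{lemma}
\begin{proof}
Let $T=8g^d$ and $\theta=M/(32g^{2d})$, so that $\theta>2d$. Divide $X$ arbitrarily into $T$ \emph{waves} of at most $2M/T$ points each. Start with $V=\emptyset$ and treat the waves in turn.

For each point $q$ of the wave, run $\Locate(q,V,I)$. Points in covered cells go to $X_0$. A free cell is \emph{heavy} if the set $Y$ of points of the wave which it contains has size at least $\theta$. In each heavy cell, choose a point $v\in Y$ which is not among the $\lceil|Y|/(2d)\rceil$ lowest points of $Y$ in any coordinate of $I$. Such a point exists because $|Y|>2d$, and linear-time selection~\cite{BFPRT} finds it with $O(|Y|)$ comparisons. Make $v$ a pivot and compare it with all points of $Y$ in the coordinates of $I$. The new pivots join $V$ at the end of the wave. In total there are at most $M/\theta=32g^{2d}$ of them.

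After the last wave, choose $i\in I$ and groups in $X\setminus X_0$ which satisfy~(b) and have the largest possible total size. This depends only on the boxes $B(p)$, so it needs no comparisons. Let $X'$ be the set of remaining points. We have to prove~(c).

For the analysis only, choose $g-1$ \emph{grid values} in each coordinate of $I$. They are different from all input coordinates, and they cut the line into $g$ intervals, each containing at most $\lceil M/g\rceil\leq M/b$ coordinates of points of $X$. In $\R^I$ they define a grid with fewer than $g^d$ vertices and at most $g^d$ \emph{regions}. A side in a coordinate of $I$ is \emph{short} if it contains no grid value. A point $p$ is \emph{good} if $p\in X_0$ or $B(p)$ has a short side. We show that at least $M/(4d)$ points are good.

Call a wave \emph{novel} if one of its pivots lies in a region containing no pivot from an earlier wave. There are at most $g^d$ novel waves, and they contain at most $g^d\cdot 2M/T=M/4$ points.

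A cell with no short side contains a grid vertex, so each wave has at most $g^d$ such cells. Over all waves, the free cells which are not heavy and have no short side therefore account for at most $Tg^d\theta=M/4$ points.

At least $M/2$ points remain after discarding these two kinds. Divide them according to their wave and cell. If the cell is covered or has a short side, all its points are good. Otherwise it is a heavy cell of a wave which is not novel. Let $Y$ be its set of points and $v$ its pivot. Some pivot $w$ from an earlier wave lies in the same region as $v$. The cell is free, so in some coordinate $k\in I$ its lower end is at least $w_k$. At least $|Y|/(2d)$ points $p\in Y$ have $p_k<v_k$. For each of them the $k$-th side of $B(p)$ is contained in $[w_k,v_k)$, which contains no grid value. These points are good, and the bound $M/(4d)$ follows.

Hence for some $i\in I$, at least $M/(4d^2)$ points are in $X_0$ or have a short $i$-th side. Group the latter points, leaving out those of $X_0$, by the grid interval containing that side. These groups satisfy~(b). The procedure makes a choice which is at least as good, and this proves~(c).
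\end{proof}

We use $\Split$ to build a structure similar to a range tree. The procedure $\Net(X,I)$ is as follows.
\begin{enumerate}
\item If $|X|\leq n/r$, stop. We call such a call \emph{terminal}.
\item Otherwise, if $I=\emptyset$, make an arbitrary point of $X$ a pivot and stop.
\item Otherwise run $\Split(X,I)$, which returns a coordinate $i$. Then call $\Net(X',I)$, and for every group $X_c$ call both $\Net(X_c,I)$ and $\Net(X_c,I\setminus\{i\})$.
\end{enumerate}
Lemma~\ref{lem:split} applies in step~3 because $n/r\geq b^{3d+2}>64dg^{2d}$.

\begin{proof}[Proof of Proposition~\ref{prop:net}]
Run $\Net(S,[d])$. Let $R$ be the set of all pivots which it chooses, and let $u(p)$ be the upper corner of $B(p)$ at the end.

We first bound the work. Consider a call with $|X|\leq b^tn/r$ and $|I|=k$. Let $W(t,k)$ be the smallest number such that, for every such call, the sets passed to $\Split$ during the call have total size at most $W(t,k)|X|$. Then $W(0,k)=W(t,0)=0$. The sizes along the chain $X,X',(X')',\ldots$ sum to at most $|X|/\gamma$. The groups split off along this chain are disjoint, and each has size at most $b^{t-1}n/r$. So
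\[
W(t,k)\leq 1/\gamma+W(t-1,k)+W(t-1,k-1),
\]
and by induction $W(t,k)\leq t^k/\gamma$. For the initial call $t=j$ and $k=d$, which gives total size $O(j^dn)$. Every set passed to $\Split$ has more than $n/r$ points, so $\Split$ runs $O(j^dr)$ times. Each run is followed by at most $g$ calls with $I=\emptyset$. All the stated bounds on the work and on $|R|$ now follow from Lemma~\ref{lem:split}.

Next fix an $R$-free corner $z$. We declare certain calls \emph{visited}, starting with the initial one. If a visited call $(X,I)$ runs $\Split$, then the following calls are visited:
\begin{itemize}
\item the call $(X',I)$;
\item the call $(X_c,I)$ for the group with $\alpha_c\leq z_i<\beta_c$, if there is one;
\item the calls $(X_c,I\setminus\{i\})$ for the groups with $z_i<\alpha_c$.
\end{itemize}
By induction, in a visited call $(X,I)$ all points of $X$ exceed $z$ in every coordinate outside $I$. In particular no visited call reaches step~2, since its pivot would dominate $z$.

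Consider a visited call which runs $\Split$. Let $p\in X_0$, with $B(p)\subseteq O_I(v)$ as in~(a). The point $v\in X\cap R$ exceeds $z$ outside $I$ but does not dominate $z$. So $u(p)_k\leq v_k\leq z_k$ for some $k\in I$, and $p$ is not a candidate of $z$. A group with $\beta_c\leq z_i$ contains no candidate either. Every candidate in $X$ thus belongs to a visited child. It follows that all candidates of $z$ belong to visited terminal calls.

A visited terminal call is determined by the sequence of moves leading to it. Every move multiplies the size by at most $1-\gamma$, so there are at most $\rho=O(\lg r)$ moves. Moves of the second and third kinds divide the size by at least $b$, so there are at most $j$ of those. At most $d$ moves are of the third kind, and each of these involves a choice among at most $g$ groups. Pad the sequence to length $\rho$ with moves of the first kind. No sequence leading to a terminal call is a prefix of another, so the padded sequences are distinct. Their number is at most
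\[
(2\rho+1)^jg^d=2^{O(j\lg j)}b^d\leq b^{d+1}.
\]
Each terminal call has at most $n/r$ points, so $z$ has at most $(n/r)b^{d+1}=K$ candidates.
\end{proof}

\subsection{The last stage}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Number the marks of each coordinate in increasing order, using $\ell=O(j)$ digits in base $b$. Let $q\in Q$ and let $p$ be a candidate of $z(q)$. In every coordinate, $z(q)$ has a smaller number than $u(p)$. Let $\pi(q,p)$ be the $d$-tuple of the longest common prefixes of these numbers. For each tuple $\pi$, let $Q_\pi$ and $P_\pi$ be the sets of points $q$ and $p$ which occur in a pair with $\pi(q,p)=\pi$.

A point lies in at most $\ell^d$ sets $P_\pi$ and at most $\ell^d$ sets $Q_\pi$. For $q\in Q_\pi$, the set of candidates $p$ with $\pi(q,p)=\pi$ depends only on the $d$ digits of $z(q)$ which follow the prefixes in $\pi$. So $P_\pi$ is a union of at most $b^d$ sets of size $b^{O(1)}$, and $|P_\pi|\leq b^{O(1)}$.

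For every $\pi$ and every coordinate, sort $P_\pi$ by insertion, with one search per point. Then search for each point of $Q_\pi$ in the sorted list. This makes $O(\ell^dn)$ searches and settles all the required comparisons.

Let $G$ be the graph on $S$ which, for every $\pi$, joins each point of $P_\pi$ to all other points of $P_\pi\cup Q_\pi$. It is known before the searches start, and it has $nb^{O(1)}$ edges. The answers are determined by the $d$ acyclic orientations of $G$ induced by the coordinates. It is well known that an acyclic orientation is determined by its out-degrees. Indeed, if two orientations have the same out-degrees, then the edges on which they differ have equal in-degree and out-degree at every vertex, so they contain a directed cycle unless there are none. By the inequality of arithmetic and geometric means, the number of acyclic orientations is at most
\[
\prod_{p\in S}(1+\deg p)\leq\bigl(1+2|E(G)|/n\bigr)^n=b^{O(n)} .\qedhere
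\]
\end{proof}

\subsection{Counting the comparisons}

We can now put the pieces together.

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm which, on every input of $n$ points in $\R^d$ with $h$ maxima, finds the maxima with at most
\[
mn\lg h+O\bigl(n(\lg 2h)^{1-\frac{1}{2d+4}}\bigr)
\]
comparisons.
\end{theorem}
\begin{proof}
Consider a run of Algorithm~\ref{alg:main} which returns in stage $j$, and let $b$ and $r$ be the parameters of that stage.

We first bound the sizes involved. In stage $j$ the list $H$ has at most $j$ segments at any time. For each digit position, a point of $H$ belongs to at most $b$ different segments during the stage. So the distinct segments have total size at most $jbh_j\leq r$. The same argument applies to earlier stages. Together with Proposition~\ref{prop:net}, this shows that the number of pivots and the total size of the distinct sets passed to $\Locate$ are both $O(j^{d+1}rb^{3d})$ over the whole run.

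Every call to $\Locate$ therefore has $\lambda=O(\sqrt{j^{a+1}})=O(j^{d+2})$. Let $\D$ be the union of the sets $\D(V)$ over all calls. Since $j^{d+1}2^{O(j^{d+2})}=o(b)$ and $j\geq j_0$, both $|\D|$ and the number of pivots are at most
\[
D=rb^{3d+1}.
\]
We have $\lg D=O(j^{a+1})$ and $Db\leq n$, hence $D\lg D=O(n)$. In particular, sorting the pivots takes $O(n)$ comparisons. If $j=j^*$, then the failure of the defining inequality for $j+1$ gives $n\leq rb^{O(1)}$. So $K=b^{O(1)}$, and Proposition~\ref{prop:sparse} does apply.

The run thus consists of $O(j^{d+1}n)$ ordinary comparisons, $O(j^{d+1}n)$ probes and possibly the $O(j^dn)$ searches of Proposition~\ref{prop:sparse}. Each probe makes $O(j^{d+2})$ searches in a $\sigma$-thin partition, where $\lg\sigma=O(j^{d+2})$. As $a=2d+3$, there are $O(j^an)$ searches in all.

We encode the transcript by the following data.
\begin{enumerate}
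\item The number of pivots and their order in each coordinate, the pivots being numbered in order of creation. Also the list of the boxes of $\D$, each given by $2d$ marks. This takes $O(D\lg D)=O(n)$ bits.
\item The answers to the ordinary comparisons, which take $O(j^{d+1}n)$ bits.
\item For each input point, the message of Lemma~\ref{lem:encode} for all its probes in the run. These take $mn\lg D+O(j^{d+1}n\cdot j^{d+2})$ bits in total.
\item If $j=j^*$, the answers to the searches of Proposition~\ref{prop:sparse}, which take $O(n\lg b)$ bits.
\end{enumerate}
A decoder recovers the transcript by simulating the algorithm. When it reaches a probe, it knows the partition from the transcript so far, and it knows the boxes found by the earlier probes of the same point. The first item supplies $\D$ and the final order of the marks. So Lemma~\ref{lem:encode} gives the box found, and with it the answers to the searches of the probe. The other answers are read directly.

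Hence the number $N_j$ of transcripts which return in stage $j$ satisfies
\[
\lg N_j\leq mn\lg r+O(j^an).
\]
Give each of them weight $2^{-j}/N_j$. The weights of all transcripts sum to at most $1$. By Lemma~\ref{lem:simulate}, a single comparison algorithm simulates Algorithm~\ref{alg:main}, and it makes $mnj^{a+1}+O(j^an)$ comparisons on inputs which return in stage $j$.

If $j=j_0$ this is $O(n)$. Otherwise stage $j-1$ was abandoned, and Lemma~\ref{lem:correct} gives
\[
\lg h>\lg h_{j-1}=(j-1)^a(j-d-2)=j^{a+1}-O(j^a).
\]
So $j^{a+1}\leq\lg h+O(j^a)$ and $j^a=O\bigl((\lg h)^{a/(a+1)}\bigr)$. Since $a+1=2d+4$, the theorem follows.
\end{proof}

With Theorem~\ref{thm:lower}, this determines the leading constant.

\begin{corollary}
For every fixed $d\geq 2$, we have $C_d(n,h)=(\lfloor d/2\rfloor+o(1))\,n\lg h$ as $h\to\infty$, uniformly for $n\geq h$.
\end{corollary}

\section{Polynomial time is possible with randomization}\label{sec:random}

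The weights in the previous section are computed by enumerating the transcripts of the whole algorithm, which takes exponential time. With random sampling, two calls to $\Locate$ per point suffice, and Lemma~\ref{lem:simulate} can be applied to one point at a time.

We use the local sorting algorithm of Goddard, Kenyon, King and Schulman~\cite{GKKS}. Given a graph with $E$ edges whose $n$ vertices carry distinct keys, it determines the order of every adjacent pair with $O(n\lg(2+E/n))$ expected comparisons. It never errs and takes expected polynomial time. We also note that Proposition~\ref{prop:locate} holds equally for the \emph{upper orthants} $\{x: x_i\geq v_i\text{ for all }i\}$, by reversing the order of the gaps in every coordinate.

\begin{theorem}\label{thm:random}
A zero-error randomized algorithm finds the maxima of $n$ points in $\R^d$ in expected polynomial time, with $mn\lg n+O(n\sqrt{\lg n})$ expected comparisons.
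\end{theorem}
\begin{proof}
Draw two independent samples $R$ and $R'$, which contain each point independently with probabilities $1/\lg n$ and $1/\lg^3n$ respectively. Make all sampled points pivots. This takes $O(n)$ expected comparisons. Let $Q$ be the set of points whose cell in $\Locate(\cdot,R,[d])$ is free, and let $z(q)$ be the lower corner of the cell of $q$. Both depend on $R$ but not on $R'$. We can compute $Z=\{z(q):q\in Q\cap R'\}$ without further comparisons.

For each point $p$ which is not a pivot, run $\Locate(p,R,[d])$, and then locate $p$ relative to the upper orthants of $Z$. This is a search procedure on $p$ alone. It makes $O(1)$ probes and $O(\sqrt{\lg n})$ searches. By Lemma~\ref{lem:encode} it has at most $n^m2^{O(\sqrt{\lg n})}$ transcripts, and these can be listed in polynomial time by trying every product of gaps. Lemma~\ref{lem:simulate} with equal weights then implements it with $m\lg n+O(\sqrt{\lg n})$ comparisons.

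Now make a pivot of every point whose second cell is covered. For each point $p$ which is still not a pivot, let $u(p)$ be the upper corner of its second cell. Join $q\in Q$ to another point $p$ in the following two cases:
\begin{itemize}
\item $p$ is a pivot and lies in the upper orthant of $z(q)$;
\item $p$ is not a pivot and $u(p)$ dominates $z(q)$.
\end{itemize}
This graph is known without further comparisons, and it joins each $q\in Q$ to all points dominating $q$. Local sorting in each coordinate therefore gives the maxima.

To bound the cost, note that dominance by or over a variable vector selects at most $(n+1)^d$ different subfamilies of a family of at most $n$ vectors. By the union bound, the following both hold with probability $1-O(1/n)$.
\begin{enumerate}
\item Every $R$-free corner is dominated by $O(\lg^2n)$ input points. Its upper orthant contains at most $d$ further input points.
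\item For every corner $u$ which dominates no element of $Z$, there are $O(\lg^4n)$ points $q\in Q$ such that $u$ dominates $z(q)$.
\end{enumerate}
Suppose that they hold. By the first statement we add $O(|R'|\lg^2n)$ pivots, which costs $O(n)$ comparisons in expectation, and the first case gives $O(n\lg^2n)$ edges. The second statement applies to each $u(p)$, because the second cell of $p$ is free. So the second case gives $O(n\lg^4n)$ edges. Local sorting then costs $O(n\lg\lg n)$ expected comparisons. If one of the statements fails, these steps still cost $O(n\lg n)$ expected comparisons, which adds $O(\lg n)$ to the total.
\end{proof}

By Theorem~\ref{thm:lower-random}, the constant in Theorem~\ref{thm:random} is optimal. Two questions are left open by our proofs. We do not know whether the bound of Theorem~\ref{thm:upper} can be reached in deterministic polynomial time. Also, the adversary of Theorem~\ref{thm:lower} is adaptive, so for $d\geq 4$ it does not rule out a smaller constant for randomized algorithms when $h$ is much smaller than $n$.

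\end{document}
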